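\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,stmaryrd,enumerate}

\newcommand{\I}[1]{\llbracket #1\rrbracket}
\newcommand{\Sp}[1]{\langle #1\rangle}
\newcommand{\reft}[2]{\{#1\mid #2\}}
\newcommand{\tot}[1]{\overline{#1}}
\newcommand{\Str}{\mathsf{Str}\,}
\newcommand{\Strt}{\mathsf{Str}^{\mathsf t}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Loop}{\mathsf{loop}}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Po}{\mathcal P}
\newcommand{\NN}{\mathbb N}
\newcommand{\imp}{\Rightarrow}

\title{Subtyping and Synthesis for Total Temporal Refinement Types Are Decidable at All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Subtyping and Synthesis for Total Temporal Refinement Types}
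\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study refinement types for higher-order stream programs, interpreted in Scott domains. Refinements combine arbitrary $\omega$-regular properties of streams with conjunction, disjunction and realizability implication at all finite types. For types that describe total objects, we prove that semantic subtyping is decidable. We also prove a B\"uchi--Landweber theorem for these types: one can decide whether a continuous functional meets a specification and, if so, compute a program that meets it. Totality cannot be dropped. With partial streams, entailment is $\Pi^1_1$-hard already for alternation-free formulae on first-order functions, so it has no complete finitary axiomatization.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a functional which receives a total function $f$ on Boolean streams and returns a Boolean stream. Let $\Inf=\Box\Diamond[\true]$ and $\Fin=\Diamond\Box[\false]$ say that a total stream has infinitely many, resp.\ finitely many, occurrences of $\true$. Let $\psi\imp\varphi$ hold of the functions that map $\psi$ into $\varphi$. We may ask the functional to satisfy
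\begin{equation}
\label{eq:intro}
\big((\Inf\imp\Fin)\imp\Fin\big)\ \land\ \big((\Fin\imp\Inf)\imp\Inf\big).
\end{equation}
Some program does so, by feeding the output of $f$ back to its input. But if the two outer conclusions are exchanged, then no continuous functional meets the specification (Example~\ref{ex:loop}).

Such specifications are refinement types in the system of Riba and Kejikian~\cite{rk}, which builds on Domain Theory in Logical Form~\cite{abramsky,bk}. That system is complete but infinitary, and its authors regard it as a step towards a finitary one. Logic enters its typing derivations through subtyping, that is, through entailment between specifications. This raises two questions. Can entailment be decided, or at least finitely axiomatized? And can one tell whether a specification is met by some program?

We answer both questions for the finite types over streams with a finite alphabet. Our positive results concern \emph{total} types, which are built from totally defined data by products, arrows and refinements. Refinements can be nested. Thus a total type can say that a stream filter is productive on the streams with infinitely many good elements, which is the motivating specification of~\cite{rk}.
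\begin{itemize}
\item Non-emptiness of a total type is decidable. Every non-empty total type contains a program, and one can be computed (Theorem~\ref{thm:synth}).
\item Inclusion between total types is decidable (Theorem~\ref{thm:main}).
\item Without totality, entailment is $\Pi^1_1$-hard, already for alternation-free formulae on functions from streams to streams (Theorem~\ref{thm:hard}).
\end{itemize}
The first two results put no bound on the order of types or on the alternation of fixpoints.

They rest on two constructions. The first shows that, as far as finitely many temporal properties are concerned, a stream function can be replaced by its behaviour in finitely many finite-state feedback loops (Theorem~\ref{thm:test}). This turns a function space into an $\omega$-regular set of streams, so it can be iterated through the type hierarchy. It suffices for synthesis. To refute an inclusion, however, one needs a function with prescribed values at some points. The second construction shows that total types have only finitely many local shapes, each again $\omega$-regular (Theorem~\ref{thm:atlas}), and these shapes determine which values can be prescribed.

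For specifications of order one, the existence of continuous solutions is classical, see~\cite{bl,wagner,hkt,selivanov}. Part of that work allows synchronous relations between input and output, which the logic of~\cite{rk} does not have. Zhang~\cite{zhang} studies decidability for a fixpoint extension of domain logic, in a fragment without function spaces. At higher types, the closest result is the finitary type system of Riba and Donadille~\cite{rd}. It is complete for Scott-open properties of a given term, and its logic excludes $\Box\Diamond$. Semantic subtyping with arrows, unions and intersections is decidable in the setting of Frisch, Castagna and Benzaken~\cite{fcb}, where data are finite and functions are under no continuity constraint. For pure $\lambda$-terms, inhabitation of intersection types is undecidable~\cite{urzyczyn}. We know of no earlier decision procedure for entailment or synthesis with liveness properties under nested implications.

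\paragraph{Organization of the paper.}
Total types are defined in \S\ref{sec:system}, and \S\ref{sec:sem} gives them an extensional semantics. Synthesis is treated in \S\ref{sec:synth} and subtyping in \S\ref{sec:sub}. Open questions are in \S\ref{sec:conc}. Appendix~\ref{sec:app} proves three auxiliary statements by adapting known arguments.

\section{Total Refinement Types}
\label{sec:system}

\subsection{The Pure System}

Every non-empty finite set $B$ is a base type. The \emph{pure types} are
\[
\tau ::= B \mid \Str B \mid \tau\times\tau \mid \tau\to\tau .
\]
Terms are those of~\cite{rk}. We use abstraction, application, pairs, constants and case analysis at base types, general recursion, and the stream operations $\mathsf{hd}$, $\mathsf{tl}$ and $::$. The semantics is also that of~\cite{rk}. Thus $\I B=B_\bot$ is flat, $\I{\Str B}=(B_\bot)^\omega$ is ordered pointwise, and $\I{\sigma\to\tau}$ consists of the Scott-continuous functions.

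We use the following standard facts (see~\cite{aj}). Each $\I\tau$ is a Scott domain with countably many finite elements. Binary meets $x\sqcap y$ exist, are Scott-continuous, and are computed pointwise on streams, pairs and functions. The Scott topology on a product of such domains is the product topology.

\subsection{Formulae}

The formulae $\varphi\in\Lang(\tau)$ are built by finite, possibly empty, conjunctions and disjunctions from the following \emph{atoms}.
\begin{itemize}
\item At $B$, the atom $[b]$ denotes $\{b\}$.
\item At $\Str B$, the atoms are the closed formulae of the negation-free linear-time $\mu$-calculus
$\theta ::= [b]\mid p\mid\theta\land\theta\mid\theta\lor\theta\mid\Next\theta\mid\mu p.\theta\mid\nu p.\theta$.
Here $[b]$ says that the head is $b$, and $\Next\theta$ says that the tail satisfies $\theta$.
\item At $\tau_1\times\tau_2$, the atom $[\pi_i]\varphi$ denotes $\pi_i^{-1}\I\varphi$.
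\item At $\sigma\to\tau$, the atom $\psi\imp\varphi$ denotes $\{f\mid f(\I\psi)\subseteq\I\varphi\}$.
\end{itemize}
Each $\I\varphi\subseteq\I\tau$ is upward-closed. Unfolding the fixpoints turns $\varphi$ into a formula of the infinitary logic of~\cite{rk}. At $\Str B$, each $\I\varphi$ is effectively an $\omega$-regular language over $B_\bot$. Conversely, each $\omega$-regular subset of $B^\omega$ is effectively of the form $\I\varphi\cap B^\omega$. We refer to~\cite{gtw} for automata and the $\mu$-calculus.

\subsection{Total Types}

\begin{definition}[Total Types]
The \emph{total types} are given by
\[
T ::= B^{\mathsf t}\mid\Strt B\mid T\times T\mid T\to T\mid\reft T\varphi ,
\]
where $\varphi\in\Lang(|T|)$, and $|T|$ is the pure type obtained by erasing refinements and superscripts. By induction on $T$, we define a formula $\tot T\in\Lang(|T|)$ and a \emph{relativization} $\varphi^T$ of each $\varphi\in\Lang(|T|)$. Relativization is the identity at $B^{\mathsf t}$ and $\Strt B$, and it commutes with $\land$ and $\lor$. The other clauses are
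\[
\begin{array}{r@{\;}l@{\qquad}r@{\;}l}
\tot{B^{\mathsf t}}&=\bigvee_{b\in B}[b] &
\tot{\Strt B}&=\Box\bigvee_{b\in B}[b]\\[2pt]
\tot{T_1\times T_2}&=[\pi_1]\tot{T_1}\land[\pi_2]\tot{T_2} &
([\pi_i]\varphi)^{T_1\times T_2}&=[\pi_i]\varphi^{T_i}\\[2pt]
\tot{S\to T}&=\tot S\imp\tot T &
(\psi\imp\varphi)^{S\to T}&=(\tot S\land\psi^S)\imp\varphi^T\\[2pt]
\tot{\reft T\theta}&=\tot T\land\theta^T &
\varphi^{\reft T\theta}&=\varphi^T .
\end{array}
\]
We write $\I T$ for $\I{\tot T}$.
\end{definition}

So a total type $T$ abbreviates the refinement type $\reft{|T|}{\tot T}$ of~\cite{rk}.

\begin{example}
For $A\subseteq B$, the usual filter function belongs to
\[
\textstyle
\reft{B^{\mathsf t}\to\Bool^{\mathsf t}}{\bigwedge_{b\in A}([b]\imp[\true])}
\to\reft{\Strt B}{\Box\Diamond\bigvee_{b\in A}[b]}\to\Strt B .
\]
Refining $\Strt\Bool$ by the language $\true^*\false^\omega$ gives a type of natural numbers. The finite types over it describe the Kleene--Kreisel continuous functionals.
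\end{example}

The right-hand side of an inclusion may be more general than a total type.

\begin{definition}[Goals]
The \emph{goals} form the least class of formulae which contains all of $\Lang(B)$ and $\Lang(\Str B)$, is closed under finite $\land$ and $\lor$ and under $[\pi_i]$, and contains $\tot S\imp G$ whenever $S$ is a total type and $G$ is a goal.
\end{definition}

All formulae $\tot T$ and $\varphi^T$ are goals.

\section{Semantics}
\label{sec:sem}

\subsubsection{Limit Spaces.}
A \emph{space} is a set with a relation $x_k\to x$ between sequences and points, subject to three axioms. Constant sequences converge to their value. Convergence passes to subsequences. If every subsequence of $(x_k)$ has a further subsequence converging to $x$, then $x_k\to x$. In particular, a sequence converges to $x$ if, apart from finitely many terms, it splits into finitely many subsequences converging to $x$.

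A map is \emph{continuous} if it preserves convergence. Subsets and products of spaces are spaces in the evident way. The set $Y^X$ of continuous maps is a space, where $f_k\to f$ means that $f_k(x_k)\to f(x)$ whenever $x_k\to x$. This gives a Cartesian closed category (see~\cite{ms}).

Each total type $T$ has a space $\Sp T$, in which each $\varphi\in\Lang(|T|)$ \emph{defines} a subset $\Sp\varphi_T$. We let $\Sp{B^{\mathsf t}}=B$ be discrete, we let $\Sp{\Strt B}=B^\omega$ be the Cantor space, and we put
\[
\Sp{S\times T}=\Sp S\times\Sp T,\qquad
\Sp{S\to T}=\Sp T^{\Sp S},\qquad
\Sp{\reft T\theta}=\Sp\theta_T .
\]
At $B^{\mathsf t}$ and $\Strt B$, we let $\Sp\varphi_T=\I\varphi\cap\Sp T$. At a refinement, $\Sp\varphi_{\reft T\theta}=\Sp\varphi_T\cap\Sp\theta_T$. Otherwise the connectives have their usual meaning. For instance, $\Sp{\psi\imp\varphi}_{S\to T}$ consists of the $f$ that map $\Sp\psi_S$ into $\Sp\varphi_T$.

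The space $\Sp T$ is the extensional collapse of $\I T$. Results of this kind go back to Ershov~\cite{ershov}, see also~\cite{lm,ms}. We prove the version we need in \S\ref{app:collapse}. Subsets of domains carry the convergence of the Scott topology.

\begin{proposition}[Collapse]
\label{prop:collapse}
There are continuous surjections $q\colon\I T\to\Sp T$ which are identities at $B^{\mathsf t}$ and $\Strt B$, act componentwise on products, are restrictions at refinements, and satisfy $q(f)(qx)=q(fx)$ at arrows. For all $x,x'\in\I T$:
\begin{enumerate}[(1)]
\item $qx=qx'$ if, and only if, $x\sqcap x'\in\I T$;
\item $x\in\I{\varphi^T}$ if, and only if, $qx\in\Sp\varphi_T$.
\end{enumerate}
\end{proposition}

By (1), comparable elements of $\I T$ have the same image, and the fibres of $q$ are closed under $\sqcap$. A map $\Sp S\to\Sp T$ is \emph{programmable} if it equals $q\I M$ for a closed term $M$ with $\I M\in\I{S\to T}$. Programmable maps are continuous. They include projections and evaluation, and they are closed under composition, pairing, currying and restriction to refinements.

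A subset of a space is \emph{clopen} if its characteristic function is continuous. From now on, an \emph{open} subset of $\Sp T$ is a union of clopens, and a \emph{closed} subset is an intersection of clopens.

\begin{lemma}
\label{lem:top}
\begin{enumerate}[(1)]
\item The clopens of $\Sp T$ separate points, and every family of clopens of $\Sp T$ has a countable subfamily with the same union.
\item Let $K$ be a compact subset of a Cantor space and let $V\subseteq Y$ be clopen. Then $\{g\in Y^K\mid g(K)\subseteq V\}$ is clopen.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Separation follows by induction on $T$, using projections and evaluation at a point. The preimages of clopens under the surjection $q$ are open in the second-countable space $\I T$, which gives the countable subfamily.

(2) Let $g_k\to g$. If $g(z)\notin V$, then eventually $g_k(z)\notin V$. If $g_k(z_k)\notin V$ for infinitely many $k$, then a subsequence of these $z_k$ converges to some $z\in K$, and $g(z)\notin V$.
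\qed
\end{proof}

Hence in $\Sp T$ an open set is the union of an increasing sequence of clopens. A closed set, such as a singleton, is the intersection of a decreasing sequence of clopens. Moreover, every family of clopens is refined by a disjoint family of clopens with the same union. Continuous maps on disjoint clopens glue to a continuous map on their union.

\subsubsection{Structures.}
A \emph{structure} over a finite set $P$ is a space $X$ with an arbitrary labelling $\ell\colon X\to\Po(P)$. Its subsets are structures too. A \emph{morphism} $f\colon X\to Y$ of structures over $P$ is a continuous map with $\ell(x)\subseteq\ell(fx)$ for all $x$. We write $X\preceq Y$ if there is one. We use five operations on structures.
\begin{itemize}
\item The finite \emph{product} $\prod_iX_i$ of structures over $P$ has labels $\bigcap_i\ell(x_i)$. The empty product is a point labelled $P$.
\item For $X$ over $P$ and $Y$ over $Q$, the \emph{pairing} $X\otimes Y$ is the space $X\times Y$ over the disjoint union $P+Q$, with labels $\ell(x)+\ell(y)$.
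\item The \emph{exponential} $Y^X$ is over $P\times Q$, with $\ell(f)=\bigcap_{x\in X}\big(\ell(x)\rhd\ell(fx)\big)$. Here
\[
\alpha\rhd\beta=\{(\psi,\varphi)\in P\times Q\mid\psi\in\alpha\text{ implies }\varphi\in\beta\},
\]
which is antitone in $\alpha$ and monotone in $\beta$.
\item A \emph{relabelling} composes $\ell$ with a monotone map $\Po(P)\to\Po(P')$.
\item The \emph{restriction} to $\theta\in P$ is the substructure $\{x\mid\theta\in\ell(x)\}$.
\end{itemize}
All five act on morphisms, and $Y^X$ is contravariant in $X$. Given $R\subseteq P\times Q$, an \emph{$R$-map} is an $f\in Y^X$ with $R\subseteq\ell(f)$. We write $X\preceq_RY$ if there is one. Composing an $R$-map with morphisms on either side gives an $R$-map.

For a finite $P\subseteq\Lang(|T|)$, let $\Sp{T,P}$ be the space $\Sp T$ with $\ell(x)=\{\varphi\in P\mid x\in\Sp\varphi_T\}$. Formulae are monotone combinations of atoms. So, for finite sets $\Psi,\Phi$ read off from $P$, the structure $\Sp{T,P}$ is a relabelling of
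\begin{equation}
\label{eq:decomp}
\begin{array}{l@{\qquad}l}
\Sp{S,\Psi}\otimes\Sp{U,\Phi}&\text{if }T=S\times U,\\
\Sp{U,\Phi}^{\Sp{S,\Psi}}&\text{if }T=S\to U,\\
\text{the restriction of }\Sp{S,P\cup\{\theta\}}\text{ to }\theta&\text{if }T=\reft S\theta .
\end{array}
\end{equation}

\section{Synthesis}
\label{sec:synth}

\subsubsection{Regular Structures.}
A structure is \emph{regular} if it is an $\omega$-regular subspace of some $\Sigma^\omega$ and each set $\{x\mid\varphi\in\ell(x)\}$ is $\omega$-regular. Its space is then that of a total type $\reft{\Strt\Sigma}\theta$. We identify tuples of words with words of tuples. Regular structures are effectively closed under the operations above, except the exponential.

A map between Cantor spaces is \emph{causal} if, for all $n$, its first $n$ output letters depend only on the first $n$ input letters. It is \emph{strictly causal} if its first $n+1$ output letters do. Every strictly causal self-map has a fixpoint. We consider games in which, at each round, player~I picks a letter and then player~II picks a letter. A strategy gives a strictly causal map for~I and a causal map for~II. The B\"uchi--Landweber Theorem~\cite{bl} states that if the winning condition is $\omega$-regular, then one player has a finite-state winning strategy, and that the winner and such a strategy can be computed. Finite-state causal maps are programmable.

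Given an alphabet $\Gamma$, let $\Gamma_\#=\Gamma+\{\#\}$ and $W=\Gamma_\#^\omega$. The letter $\#$ stands for a delay, and $e(w)$ is the word $w$ with all $\#$'s erased. On the words $w$ for which $e(w)$ is infinite, $e$ is programmable, as an instance of the filter function. The next lemma is the usual Wadge game argument~\cite{wadge}.

\begin{lemma}
\label{lem:wadge}
The relations $\preceq_R$ and $\preceq$ are decidable on regular structures.
\end{lemma}

\begin{proof}
Let $X\subseteq\Sigma^\omega$ and $Y\subseteq\Gamma^\omega$. Player~I builds $x\in\Sigma^\omega$ and II builds $w\in W$. Player~II wins if $x\notin X$, or if $e(w)\in Y$ and $R\subseteq\ell(x)\rhd\ell(ew)$. A winning strategy for~II, followed by $e$, is an $R$-map. Conversely, given an $R$-map $f$, player~II wins by playing the next letter of $f(x)$ once it is the same for all $x\in X$ extending the moves of~I, and playing $\#$ until then. Finally, $\preceq$ is $\preceq_R$ for the diagonal $R$.
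\qed
\end{proof}

\subsubsection{Feedback Tests.}
We need two known ingredients, proved in \S\ref{app:loop} and \S\ref{app:wqo}. The first is a recursion theorem for streams with delays. Its program uses Berger's exhaustive search~\cite{berger,escardo}.

\begin{lemma}
\label{lem:loop}
There is a programmable map $\Loop\colon(\Gamma^\omega)^W\to W$ such that $e(\Loop\,g)=g(\Loop\,g)$ for all $g$.
\end{lemma}

The second follows from the method of van Engelen, Miller and Steel~\cite{ems}.

\begin{lemma}
\label{lem:wqo}
Let $\lambda_0,\lambda_1,\dots$ be maps from $W$ to a fixed finite set, with $\omega$-regular fibres. Then $\lambda_i=\lambda_j\circ m$ for some $i<j$ and some causal $m\colon W\to W$.
\end{lemma}

\begin{example}
\label{ex:loop}
Let $\Gamma=\Bool$, and let $h(w)$ be $\false$ followed by $w$, with each $\#$ replaced by $\false$. For a total stream function $f$, put $w=\Loop(f\circ h)$ and $G(f)=e(w)$. Then $G(f)=f(hw)$, and $hw$ satisfies $\Inf$ exactly when $G(f)$ does. Hence $G$ satisfies~\eqref{eq:intro}. In particular, no $f$ satisfies both $\Inf\imp\Fin$ and $\Fin\imp\Inf$. If $G'$ satisfied~\eqref{eq:intro} with its outer conclusions exchanged, then $y\mapsto G'(\lambda x.y)$ would be such an $f$.
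\end{example}

Finitely many loops of this kind always suffice.

\begin{theorem}[Finite Testing]
\label{thm:test}
From regular structures $X$ and $Y$ one can compute a regular structure $E$ for which there are a compact $K\subseteq X$ and morphisms
\[
Y^K\xrightarrow{\ r\ }E\xrightarrow{\ s\ }Y^X .
\]
One can also compute programs for $s$ and for the morphism $Y^X\to E$ which takes $f$ to $r(f|_K)$.
\end{theorem}

\begin{proof}
Let $X\subseteq\Sigma^\omega$ and $Y\subseteq\Gamma^\omega$, and put $Y^\#=\{w\in W\mid e(w)\in Y\}$. A \emph{test} is a finite-state strictly causal map $h\colon W\to\Sigma^\omega$ with range in $X$. For a test $h$, define
\[
\lambda_h(w)=
\begin{cases}
\ell(hw)\rhd\ell(ew)&\text{if }w\in Y^\#,\\
*&\text{otherwise.}
\end{cases}
\]
Let $E_h$ be the regular structure $Y^\#$ labelled by $\lambda_h$. For a finite set $H$ of tests, let $E_H=\prod_{h\in H}E_h$ and $K_H=\bigcup_{h\in H}h(W)$. The set $K_H$ is compact.

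\emph{The morphism $r$.}
For any $H$ and $f\in Y^{K_H}$, put $r(f)=(\Loop(f\circ h))_{h\in H}$. If $w=\Loop(f\circ h)$, then $e(w)=f(hw)\in Y$, and
\[
\ell(f)\subseteq\ell(hw)\rhd\ell(f(hw))=\lambda_h(w).
\]
So $r$ is a morphism into $E_H$, and $f\mapsto r(f|_{K_H})$ is programmable.

\emph{The morphism $s$.}
Consider the following $\omega$-regular game $\mathcal G_H$. Player~I builds $(z,x)\in W^H\times\Sigma^\omega$ and II builds $w\in W$. Player~II wins if $(z,x)\notin E_H\times X$, or if
\begin{equation}
\label{eq:win}
w\in Y^\#\quad\text{and}\quad\ell(z)\subseteq\ell(x)\rhd\ell(ew).
\end{equation}
A finite-state winning strategy $\varsigma$ for~II gives a programmable morphism $s\colon E_H\to Y^X$, namely $s(z)(x)=e(\varsigma(z,x))$.

\emph{Player II wins for large $H$.}
Write $h\sqsubseteq h'$ if $\lambda_h=\lambda_{h'}\circ m$ for some causal $m$. There is a finite set $H_0$ of tests such that every test $h'$ satisfies $h\sqsubseteq h'$ for some $h\in H_0$. Otherwise we could choose tests $h_0,h_1,\dots$ with $h_i\not\sqsubseteq h_j$ for all $i<j$, against Lemma~\ref{lem:wqo}.

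Let $H\supseteq H_0$, and suppose that II does not win $\mathcal G_H$. Then I has a finite-state winning strategy $w\mapsto(g(w),h'(w))$, where $g=(g_h)_{h\in H}$. As it is winning, all its values lie in $E_H\times X$. Hence $h'$ is itself a test. Choose $h\in H$ and a causal $m$ with $\lambda_h=\lambda_{h'}\circ m$. The map $m\circ g_h$ is strictly causal, so it has a fixpoint $w$. Then $\lambda_{h'}(w)=\lambda_h(g_hw)\neq*$. Thus $w\in Y^\#$, and
\[
\ell(gw)\subseteq\lambda_h(g_hw)=\lambda_{h'}(w)=\ell(h'w)\rhd\ell(ew).
\]
This is~\eqref{eq:win}. So II defeats the strategy by playing $w$, a contradiction.

\emph{The algorithm.}
It is decidable whether a finite-state strictly causal map has its range in $X$. Enumerate these maps, and let $H_n$ consist of the tests among the first $n$. Solve $\mathcal G_{H_0'}$ for $H_0'=H_1,H_2,\dots$ until II wins, and return the corresponding structure and programs. The search ends because $H_n$ contains the finite set $H_0$ of the previous step for all large $n$.
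\qed
\end{proof}

\subsubsection{Higher Types.}
We can now eliminate function spaces one at a time.

\begin{proposition}
\label{prop:model}
From $T$ and $P$ one can compute a regular structure $Z$ and programs for morphisms $\Sp{T,P}\to Z$ and $Z\to\Sp{T,P}$.
\end{proposition}

\begin{proof}
We use induction on $T$. The structure $\Sp{\Strt B,P}$ is regular, and $\Sp{B^{\mathsf t},P}$ is isomorphic to a regular structure of constant streams. For the other types we use~\eqref{eq:decomp}. Pairing, restriction and relabelling preserve regularity and programmable morphisms. For an exponential $Y^X$, the induction hypothesis gives $X\rightleftarrows Z$ and $Y\rightleftarrows Z'$. Composition gives $Y^X\rightleftarrows Z'^{\,Z}$, and Theorem~\ref{thm:test} gives $Z'^{\,Z}\rightleftarrows E$.
\qed
\end{proof}

\begin{theorem}[Synthesis]
\label{thm:synth}
Given a total type $T$, one can decide whether $\I T\neq\emptyset$. If so, one can compute a closed term $M$ with $\I M\in\I T$.
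\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:model} with $P=\emptyset$. The sets $\I T$, $\Sp T$ and $Z$ are all empty or all non-empty. In the second case, apply the program for $Z\to\Sp T$ to a term for an ultimately periodic word of $Z$.
\qed
\end{proof}

The full type system of~\cite{rk} derives $\vdash M:\reft\tau\varphi$ exactly when $M$ has pure type $\tau$ and $\I M\in\I\varphi$. So inhabitation of total types in that infinitary system is decidable.

\section{Subtyping}
\label{sec:sub}

\subsubsection{Atlases.}
Morphisms preserve the truth of formulae but not their failure, so Proposition~\ref{prop:model} does not decide inclusion. We need a local version of it.

\begin{definition}[Atlas]
Let $X=\Sp{T,P}$. A \emph{chart} of $X$ is a pair $(Z,C)$, where $Z$ is a regular structure over $P$ and $C\subseteq X$ is a closed set defined by a formula, not necessarily in $P$. We require the existence of continuous maps $\sigma_n\colon X\times Z\to X$, for $n\in\NN$, such that
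\begin{enumerate}[(a)]
\item $\sigma_n(x,-)$ is a morphism $Z\to X$ for all $n$ and all $x\in X$;
\item if $n_k\to\infty$ and $x_k\to x\in C$, then $\sigma_{n_k}(x_k,z_k)\to x$ for every sequence $(z_k)$ in $Z$.
\end{enumerate}
An \emph{atlas} is a finite family of charts $(Z_i,C_i)_{i\in I}$ with $X=\bigcup_i(C_i\cap O_i)$, where $O_i$ is the union of all clopens $U\subseteq X$ such that $U\preceq Z_i$.
\end{definition}

Thus copies of $Z_i$ accumulate at each point of $C_i$, while each point of $O_i$ has a neighbourhood which maps into $Z_i$. An atlas is given by automata for the $Z_i$ and formulae for the $C_i$. The maps $\sigma_n$ need not be computed.

\begin{lemma}
\label{lem:atlas}
In an atlas, the following hold for each $i$.
\begin{enumerate}[(1)]
\item If a clopen $U$ meets $C_i$, then $Z_i\preceq U$.
\item $O_i\preceq Z_i$.
\item $X\setminus O_i=\bigcup\{C_{i'}\mid Z_{i'}\not\preceq Z_i\}$. Hence one can compute a formula defining $X\setminus O_i$.
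\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in U\cap C_i$. Some $\sigma_n(x,-)$ has its range in $U$. Otherwise there would be points $z_n$ with $\sigma_n(x,z_n)\notin U$ for all $n$, against (b).

(2) Glue morphisms along a disjoint family of clopens with union $O_i$.

(3) If $x\in C_{i'}\cap O_i$, then $Z_{i'}\preceq Z_i$ by (1). If $x\notin O_i$, choose $i'$ with $x\in C_{i'}\cap O_{i'}$. Then $Z_{i'}\not\preceq Z_i$, since otherwise $O_{i'}\subseteq O_i$. The formula is computable by Lemma~\ref{lem:wadge}.
\qed
\end{proof}

\begin{theorem}[Finite Atlas]
\label{thm:atlas}
From $T$ and $P$ one can compute an atlas of $\Sp{T,P}$.
\end{theorem}

\begin{proof}
We use induction on $T$, for all $P$. At $B^{\mathsf t}$, take one chart for each $b\in B$, where $Z_b$ is a point labelled $\ell(b)$, $C_b=\{b\}$ and $\sigma_n(x,z)=b$.

At $\Strt B$, take the reachable part of a product of deterministic Muller automata for the formulae in $P$. For a state $i$, let $Z_i$ be $B^\omega$ labelled according to acceptance from $i$. If a word $u$ leads to $i$, then $z\mapsto uz$ is an isomorphism from $Z_i$ to $uB^\omega$. Let $C_i$ be the set of those $x$ such that $i$ is reachable from every state of the run on $x$. This set is closed and $\omega$-regular. Put $\sigma_n(x,z)=uvz$, where $u$ is the longest prefix of $x$ of length at most $n$ after which $i$ is reachable, and $v$ is a word depending only on $u$ such that $uv$ leads to $i$. Conditions (a) and (b) are immediate. If the run on $x$ visits $i$ infinitely often, then $x\in C_i\cap O_i$.

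For the other types we use~\eqref{eq:decomp}. For a relabelling, relabel the $Z_i$. For a restriction to $\theta$, restrict the $Z_i$ and the $C_i$. The maps $\sigma_n$ then restrict too, by (a). For a pairing, take the charts $(Z_i\otimes Z'_j,C_i\times C'_j)$.

There remains the exponential $Y^X$. Let $(Z_i,C_i)_{i\in I}$ and $(Z'_j,C'_j)_{j\in J}$ be atlases of $X$ and $Y$, with open sets $O_i$ and $O'_j$. Let $\sigma^j_n$ be the maps for the $j$th chart of $Y$. Theorem~\ref{thm:test} gives compact sets $K_{ij}\subseteq Z_i$ and morphisms
\[
(Z'_j)^{K_{ij}}\xrightarrow{\ r_{ij}\ }E_{ij}\xrightarrow{\ s_{ij}\ }(Z'_j)^{Z_i}.
\]
For $D\subseteq I\times J$, define
\[
Z_D=\prod_{(i,j)\in D}E_{ij},\qquad
C_D=\{f\mid\forall x\ \exists(i,j)\in D.\ x\in O_i\text{ and }f(x)\in C'_j\}.
\]
For fixed $x$, the condition on $f$ says that $f(x)$ lies in a finite union of closed sets. So $C_D$ is closed. Let $\delta_i$ define $X\setminus O_i$ and let $\gamma_j$ define $C'_j$. By distributivity, $C_D$ is defined by
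\[
\bigwedge_{D_0\subseteq D}\Big(\bigwedge_{(i,j)\in D_0}\delta_i\ \imp\bigvee_{(i,j)\in D\setminus D_0}\gamma_j\Big).
\]
We keep the pairs $(Z_D,C_D)$ with $C_D\neq\emptyset$. This condition is decidable by Theorem~\ref{thm:synth}. We show that these pairs form an atlas.

\emph{Covering.}
Given $f\in Y^X$, let $D=\{(i,j)\mid f(C_i)\cap O'_j\neq\emptyset\}$. For each $x$ there are $i,j$ with $x\in C_i\cap O_i$ and $f(x)\in C'_j\cap O'_j$. Hence $f\in C_D$.

Let $(i,j)\in D$. There is a clopen $V\subseteq Y$ which meets $f(C_i)$ and has a morphism $\rho\colon V\to Z'_j$. Lemma~\ref{lem:atlas}(1) gives a morphism $\iota\colon Z_i\to f^{-1}(V)$. By Lemma~\ref{lem:top}(2), the set $U_{ij}=\{g\in Y^X\mid g(\iota(K_{ij}))\subseteq V\}$ is clopen. It contains $f$, and $g\mapsto r_{ij}(\rho\circ g\circ\iota|_{K_{ij}})$ is a morphism $U_{ij}\to E_{ij}$. So the clopen $U=\bigcap_{(i,j)\in D}U_{ij}$ contains $f$ and satisfies $U\preceq Z_D$.

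\emph{The maps $\sigma_n$.}
Fix $D$ with $C_D\neq\emptyset$. Then the $O_i$ with $(i,j)\in D$ cover $X$. Write $O_i=\bigcup_mO_i^m$ with increasing clopens $O_i^m$. Write $C'_j=\bigcap_mV_j^m$ with decreasing clopens $V_j^m$, where $V_j^0=Y$. Fix morphisms $\rho_i\colon O_i\to Z_i$, by Lemma~\ref{lem:atlas}(2).

For $n\in\NN$ and $(x,y)\in X\times Y$, we \emph{select} a pair in $D$ as follows. Let $n'\geq n$ be least such that $x\in O_i^{n'}$ for some $(i,j)\in D$. The \emph{candidates} are the $(i,j)\in D$ with $x\in O_i^{n'}$. Select a candidate which maximizes
\[
\max\{m\leq n\mid y\in V_j^m\},
\]
and break ties by a fixed order on $D$. For fixed $n$, the selected pair is constant on a clopen neighbourhood of each $(x,y)$. Define
\[
\sigma_n(f,z)(x)=\sigma^j_n\big(f(x),\ s_{ij}(z_{ij})(\rho_ix)\big),
\]
where $(i,j)$ is selected for $n$ and $(x,f(x))$. This expression is jointly continuous in $(f,z,x)$, so $\sigma_n\colon Y^X\times Z_D\to Y^X$ is continuous.

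\emph{Condition (a).}
The maps $s_{ij}$, $\rho_i$ and $\sigma^j_n(f(x),-)$ are morphisms. So, for every $x$,
\[
\ell(z)\subseteq\ell(s_{ij}z_{ij})
\subseteq\ell(\rho_ix)\rhd\ell\big(s_{ij}(z_{ij})(\rho_ix)\big)
\subseteq\ell(x)\rhd\ell\big(\sigma_n(f,z)(x)\big).
\]

\emph{Condition (b).}
Let $n_k\to\infty$, $f_k\to f\in C_D$, $z_k\in Z_D$ and $x_k\to x$. Put $y_k=f_k(x_k)$ and $y=f(x)$, so that $y_k\to y$. We must show that $\sigma_{n_k}(f_k,z_k)(x_k)\to y$. Let $(i_k,j_k)$ be the pair selected for $n_k$ and $(x_k,y_k)$.

Since $f\in C_D$, there is $(i,j)\in D$ with $x\in O_i$ and $y\in C'_j$. Choose $m$ so large that $x\in O_i^m$, and that $y\in V^m_{j'}$ implies $y\in C'_{j'}$ for all $j'\in J$. For large $k$ we have $n_k\geq m$ and $x_k\in O_i^m$, and $y_k$ lies in the same sets $V^m_{j'}$ as $y$. Then $(i,j)$ is a candidate with $y_k\in V_j^m$. By maximality $y_k\in V^m_{j_k}$, and therefore $y\in C'_{j_k}$. Split the large $k$ according to the value of $j_k$. On each infinite part, condition (b) for the corresponding chart of $Y$ gives convergence to $y$.
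\qed
\end{proof}

\subsubsection{Interpolation.}
Let $X=\Sp{S,\Psi}$ and $Y=\Sp{U,\Phi}$ have atlases as above, and let $R\subseteq\Psi\times\Phi$. An \emph{$R$-box} is a pair $(A,A')$ of sets of the form
\[
A=\{x\in O_i\mid\ell(x)\subseteq\alpha\},\qquad
A'=\{y\in C'_j\mid\beta\subseteq\ell(y)\},
\]
where $Z_i\preceq_RZ'_j$ and $R\subseteq\alpha\rhd\beta$. By Lemmas~\ref{lem:wadge} and~\ref{lem:atlas}(3), one can list the finitely many $R$-boxes, with formulae defining $X\setminus A$ and $A'$.

\begin{lemma}[Interpolation]
\label{lem:interp}
Assume that $X\preceq_RY$. Let $x_1,\dots,x_n\in X$ be distinct, and let $y_1,\dots,y_n\in Y$. There is an $R$-map taking each $x_k$ to $y_k$ if, and only if, for each $k$ some $R$-box $(A,A')$ has $x_k\in A$ and $y_k\in A'$.
\end{lemma}

\begin{proof}
Let $f$ be an $R$-map with $f(x)=y$. Choose $i,j$ with $x\in C_i\cap O_i$ and $y\in C'_j\cap O'_j$. There is a clopen $V\ni y$ with $V\preceq Z'_j$, and $Z_i\preceq f^{-1}(V)$ by Lemma~\ref{lem:atlas}(1). Hence $Z_i\preceq_RZ'_j$. Taking $\alpha=\ell(x)$ and $\beta=\ell(y)$ gives the box.

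Conversely, choose a box for each $k$, with indices $i_k,j_k$. There are disjoint clopens $U_k\ni x_k$ with $U_k\preceq Z_{i_k}$, and hence $R$-maps $g_k\colon U_k\to Z'_{j_k}$. Choose clopens $U_k=U_k^0\supseteq U_k^1\supseteq\cdots$ with intersection $\{x_k\}$. Define
\[
f(x_k)=y_k,\qquad
f(x)=\sigma^{j_k}_m(y_k,g_kx)\quad\text{for }x\in U_k^m\setminus U_k^{m+1}.
\]
Outside the $U_k$, let $f$ agree with some $R$-map $X\to Y$. We have $R\subseteq\ell(x)\rhd\ell(fx)$ for every $x$, by (a) and the definition of a box. Continuity is in question only at the points $x_k$. Along a sequence in $U_k\setminus\{x_k\}$ converging to $x_k$, the index $m$ tends to infinity. Since $y_k\in C'_{j_k}$, the images converge to $y_k$ by (b).
\qed
\end{proof}

\subsubsection{Main Result.}
We now return to Scott domains.

\begin{theorem}[Main Result]
\label{thm:main}
Given a total type $T$ and a goal $G\in\Lang(|T|)$, one can decide whether $\I T\subseteq\I G$. In particular, inclusion between total types is decidable.
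\end{theorem}

As in semantic subtyping~\cite{fcb}, we refute implications by naming witnesses. The induction requires a more general problem, with several unknowns.

\begin{proof}
A \emph{system} at a pure type $\tau$ has finitely many variables $v_k$ ranging over $\I\tau$. Each variable has one \emph{positive constraint} $v_k\in\I{T_k}$, where $T_k$ is a total type. There are also finitely many \emph{negative constraints} $t\notin\I G$, where $G$ is a goal and $t$ is either $\bot$ or a non-empty meet of variables. Negative constraints remain true when the variables decrease. We show by induction on $\tau$ that solvability of systems is decidable. The theorem is the case of the system $v\in\I T$, $v\notin\I G$.

At $B$ the problem is finite. At $\Str B$ the solutions form an effectively $\omega$-regular set. At other types, merge the outer refinements of each $T_k$ and put the resulting formula in disjunctive normal form. Put the goals in conjunctive normal form. After branching over finitely many cases, each $T_k$ is a product or arrow type refined by a conjunction of atoms, and each goal is an atom. At a product type, such a system splits into two independent systems at the component types.

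Now let $\tau=\tau_1\to\tau_2$. The system has the form
\[
f_k\in\I{T_k}\quad(1\leq k\leq n),\qquad
t_w\notin\I{\tot{V_w}\imp G_w}\quad(1\leq w\leq m),
\]
where $T_k=\reft{S_k\to U_k}{\bigwedge_{(\psi,\varphi)\in R_k}(\psi\imp\varphi)}$. Choose finite $\Psi_k,\Phi_k$ with $R_k\subseteq\Psi_k\times\Phi_k$. Then $\Sp{T_k}$ is the set of $R_k$-maps from $\Sp{S_k,\Psi_k}$ to $\Sp{U_k,\Phi_k}$. Compute atlases of these structures. Using Theorem~\ref{thm:synth}, reject if some $T_k$ is empty.

A \emph{guess} consists, for each $k$, of disjoint non-empty subsets of $\{1,\dots,m\}$, called \emph{$k$-blocks}, together with an $R_k$-box $(A_{kb},A'_{kb})$ for each $k$-block $b$. There are finitely many guesses. Let $\delta_{kb}$ define the complement of $A_{kb}$, and let $\gamma_{kb}$ define $A'_{kb}$. A guess determines two systems.

The \emph{argument system}, at $\tau_1$, has variables $x_w\in\I{V_w}$. For each $k$ it has the constraints
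\begin{enumerate}[(i)]
\item $x_w\notin\I{S_k}$, if $w$ is in no $k$-block;
\item $x_w\notin\I{\reft{S_k}{\delta_{kb}}}$, if $w$ is in the $k$-block $b$;
\item $x_w\sqcap x_{w'}\notin\I{S_k}$, if $w$ and $w'$ are in different $k$-blocks.
\end{enumerate}

The \emph{result system}, at $\tau_2$, has variables $y_{kb}\in\I{\reft{U_k}{\gamma_{kb}}}$. Write $y_k^w$ for $y_{kb}$ if $w$ is in the $k$-block $b$, and for $\bot$ if $w$ is in no $k$-block. The negative constraints are $t'_w\notin\I{G_w}$, where $t'_w$ is $t_w$ with each $f_k$ replaced by $y_k^w$. A meet involving $\bot$ is read as $\bot$.

We claim that the original system is solvable exactly when both of these systems are solvable for some guess. The induction hypothesis then concludes the proof.

\emph{From a solution to a guess.}
Given a solution $(f_k)_k$, choose $x_w\in\I{V_w}$ with $t_w(x_w)\notin\I{G_w}$. Fix $k$, and let $q$ denote the collapse maps of $S_k$ and $U_k$. The $k$-blocks are the classes of $\{w\mid x_w\in\I{S_k}\}$ under the equivalence $qx_w=qx_{w'}$. For each block $b$, Lemma~\ref{lem:interp} gives a box with $qx_w\in A_{kb}$ and $q(f_kx_w)\in A'_{kb}$ for $w\in b$. Constraints (i)--(iii) hold by Proposition~\ref{prop:collapse}.

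Let $y_{kb}$ be the meet of the $f_k(x_w)$ for $w\in b$. These elements lie in one fibre of $q$, so $y_{kb}$ lies in it too and satisfies its positive constraint. We have $y_k^w\leq f_k(x_w)$ for all $k$ and $w$. Hence $t'_w\leq t_w(x_w)$, and $t'_w\notin\I{G_w}$.

\emph{From a guess to a solution.}
Take solutions of both systems, and fix $k$. Suppose that $x_w\in\I{S_k}$. By (i), $w$ lies in a $k$-block $b$. By (ii), $qx_w\in A_{kb}$, and we also have $qy_k^w\in A'_{kb}$. By (iii), two such indices with $qx_w=qx_{w'}$ lie in the same block. So Lemma~\ref{lem:interp} gives an $R_k$-map taking $qx_w$ to $qy_k^w$ for all these $w$. This map is $q(g)$ for some $g\in\I{T_k}$.

Let $f_k(x)$ be the meet of $g(x)$ and of all the $y_k^w$ such that $x\leq x_w$. The set $\{w\mid x\leq x_w\}$ shrinks as $x$ grows. On a directed set, it eventually equals its value at the supremum. So $f_k$ is Scott-continuous.

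Suppose that $x\in\I{S_k}$ and $x\leq x_w$. Then $x_w\in\I{S_k}$ and $qx=qx_w$, so $y_k^w$ lies in the same fibre as $g(x)$. It follows that, for all $x\in\I{S_k}$, we have $f_k(x)\in\I{U_k}$ and $q(f_kx)=q(gx)$. Hence $f_k\in\I{T_k}$ by Proposition~\ref{prop:collapse}(2). Finally, $f_k(x_w)\leq y_k^w$ for all $k$ and $w$. Thus $t_w(x_w)\leq t'_w$, and $x_w$ witnesses $t_w\notin\I{\tot{V_w}\imp G_w}$.
\qed
\end{proof}

\subsubsection{The General Case.}
Distinct partial streams can have a common upper bound, and monotonicity then ties their images together. Overlaps of this kind also underlie Tsuiki's embedding of the reals into partial streams~\cite{tsuiki}. We use them to compare adjacent columns of a tiling.

\begin{theorem}
\label{thm:hard}
The following problem is $\Pi^1_1$-hard: given a finite set $C$ and an alternation-free formula $\Theta\in\Lang(\Str\Bool\to\Str C)$, is $\I\Theta$ empty? Hence no deduction system with a recursively enumerable set of theorems is sound and complete for entailment between such formulae.
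\end{theorem}

\begin{proof}
Let $C$ be a finite set of tiles, with $H,V\subseteq C^2$ and $c_0\in C$. A \emph{recurring tiling} is a map $t\colon\NN^2\to C$ with $(t(n,m),t(n+1,m))\in H$ and $(t(n,m),t(n,m+1))\in V$ for all $n,m$, and with $t(0,m)=c_0$ for infinitely many $m$. The existence of a recurring tiling is $\Sigma^1_1$-complete~\cite{harel}.

Put $\Box_2\theta=\nu p.\,\theta\land\Next\Next p$ and $\Diamond_2\theta=\mu p.\,\theta\lor\Next\Next p$. Put also
\[
N_0\theta=\mu p.\,\theta\lor([\true]\land\Next[\true]\land\Next\Next p),
\qquad N_1\theta=[\true]\land\Next N_0\theta .
\]
So $N_i\theta$ holds of the streams $\true^nx$ where $n\equiv i\pmod 2$ and $x$ satisfies $\theta$. Let $\Theta$ be the conjunction, for $i\in\{0,1\}$, of
\begin{align*}
N_i(\Next[\false])&\imp\textstyle\Next^i\,\Box_2\bigvee_{(c,c')\in V}([c]\land\Next\Next[c']),\\
N_i([\true]\land\Next[\false]\land\Next\Next[\false])&\imp\textstyle\Box_2\bigvee_{(c,c')\in H}(\Next^i[c]\land\Next^{1-i}[c']),\\
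\Next[\false]&\imp\Box_2\Diamond_2[c_0].
\end{align*}
Let $d_n=\true^n\,\bot\,\false\,\bot^\omega$. The first premise holds of the streams above some $d_n$ with $n\equiv i$. The second holds of the streams above some $d_n\sqcup d_{n+1}=\true^{n+1}\false\,\false\,\bot^\omega$ with $n\equiv i$. The third holds of the streams above $d_0$.

If $f\in\I\Theta$, put $t(n,m)=f(d_n)(2m+(n\bmod2))$. The first line shows that $t(n,m)\neq\bot$ and gives the vertical constraints. The second gives the horizontal ones, since $f(d_n\sqcup d_{n+1})$ is above both $f(d_n)$ and $f(d_{n+1})$. The third gives recurrence.

Conversely, let $t$ be a recurring tiling. Put $f(x)(2m+i)=t(n,m)$ if $x\geq d_n$ for some $n\equiv i$, and $f(x)(2m+i)=\bot$ otherwise. There is at most one such $n$, because $d_n$ and $d_{n'}$ clash at position $n+1$ when $n'\geq n+2$. The $d_n$ are finite elements, so $f$ is Scott-continuous, and it satisfies $\Theta$.
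\qed
\end{proof}

Thus the total type in Theorem~\ref{thm:main} cannot be replaced by an arbitrary formula. Nor can the premises of goals be arbitrary, since a non-empty type entails $\Theta\imp\mathsf{False}$ exactly when $\I\Theta=\emptyset$.

\section{Future Work}
\label{sec:conc}

A finitary type system for total types can use full semantic subtyping and still have decidable proof checking. It remains to find convenient deduction rules for this relation, and to determine its complexity. Our proofs give no bound, because the search in Theorem~\ref{thm:test} terminates by a well-quasi-order argument. The classification of regular partitions in~\cite{selivanov} might yield explicit tests.

Our positive results do not cover trees, streams whose elements are themselves streams or functions, or fixpoint variables under an implication. Another open case is that of streams which may stop but have no holes, as in Kahn's domain $B^*\cup B^\omega$. The reduction of Theorem~\ref{thm:hard} does not apply to them, and neither does the collapse of \S\ref{sec:sem}.

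\appendix
\section{Additional Material}
\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:collapse}}
\label{app:collapse}

We prove the proposition by induction on $T$, together with a lifting property.
\begin{quote}
(L) Let $A$ be an upward-closed subset of a countably based Scott domain $D$. For each continuous $g\colon A\to\Sp T$ there is a Scott-continuous $\hat g\colon D\to\I{|T|}$ with $\hat g(A)\subseteq\I T$ and $q\circ\hat g=g$ on $A$.
\end{quote}
Surjectivity of $q$ is the case of (L) where $D$ is a point.

\emph{Base types and streams.}
Only (L) needs proof, and $\Strt B$ reduces to $B^{\mathsf t}$ componentwise. Let $g\colon A\to B$ be continuous. Enumerate as $d_0,d_1,\dots$ the finite elements $d$ such that $g$ takes exactly one value on $\{x\in A\mid x\geq d\}$, and let $b_n$ be the value for $d_n$. As $A$ is second-countable, $g$ is topologically continuous, so each $x\in A$ is above some $d_n$.

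Call two elements \emph{inconsistent} if they have no common upper bound. Let $U_n$ be the set of those $x\geq d_n$ which are inconsistent with every $d_m$ such that $m<n$ and $b_m\neq b_n$. By bounded-completeness, $U_n$ is Scott-open. The sets $U_m$ and $U_n$ are disjoint when $b_m\neq b_n$. Let $\hat g$ be $b_n$ on $U_n$ and $\bot$ elsewhere. Suppose that $x\in A$ is above $d_n$ and consistent with $d_m$. Then $x\sqcup d_m\in A$ is above both $d_m$ and $d_n$, so $b_m=b_n$. Hence $x\in U_n$, and $\hat g(x)=g(x)$.

\emph{Products and refinements.}
Products are handled componentwise. By (2) for $T$, we have $\I{\reft T\theta}=q^{-1}\Sp\theta_T$. This set is a union of fibres, each closed under $\sqcap$, so all the claims restrict to it.

\emph{Arrows.}
Let $f\in\I{S\to T}$. If $qx=qx'$, then $x\sqcap x'\in\I S$, and so $q(fx)=q(f(x\sqcap x'))=q(fx')$. Thus $q(f)(qx)=q(fx)$ defines a function $q(f)\colon\Sp S\to\Sp T$.

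Let $f_k\to f$ in $\I{S\to T}$, and let $\xi_k\to\xi$ in $\Sp S$. The set $\{\true^k\false^\omega\mid k\in\NN\}\cup\{\true^\omega\}$ is upward-closed in $\I{\Str\Bool}$. Apply (L) for $S$ to the continuous map $\true^k\false^\omega\mapsto\xi_k$, $\true^\omega\mapsto\xi$. This gives $x_k\to x$ in $\I S$ with $qx_k=\xi_k$ and $qx=\xi$. Evaluation is jointly continuous, so $f_k(x_k)\to f(x)$, and hence $q(f_k)(\xi_k)\to q(f)(\xi)$. With $f_k=f$ this shows that $q(f)$ is continuous. In general it shows that $q$ is continuous.

For (L), lift the map $(a,x)\mapsto g(a)(qx)$ on the upward-closed set $A\times\I S$, using (L) for $T$, and curry the result. Claim (1) follows from (1) for $T$, since meets are pointwise. Claim (2) follows from (2) for $S$ and $T$, and from the surjectivity of $q$ at $S$.
\qed

\subsection{Proof of Lemma~\ref{lem:loop}}
\label{app:loop}

Build $w=\Loop\,g$ letter by letter. Suppose that the prefix $u$ has been built. If all the words $g(v)$ with $v$ extending $u$ have the same letter $c$ at position $|e(u)|$, append $c$. Otherwise append $\#$. By induction, $e(u)$ is a prefix of $g(v)$ whenever $v$ extends $u$. Since $g$ is continuous at $w$, the word $w$ does not end in $\#^\omega$. Hence $e(w)=g(w)$.

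For the program, let $\Gamma_\#=\{a_1,\dots,a_r\}$. Berger's search is
\begin{align*}
\mathsf{find}\,p&=\mathsf{if}\ p\,x_1\ \mathsf{then}\ x_1\ \mathsf{else}\ \mathsf{if}\ p\,x_2\ \mathsf{then}\ x_2\ \cdots\ \mathsf{else}\ x_r,\\
\mathsf{ex}\,p&=p\,(\mathsf{find}\,p),
\end{align*}
where $x_i=a_i::\mathsf{find}(\lambda v.\,p(a_i::v))$. Suppose that $p$ is defined on all of $W$. By compactness there is an $n$ with $p(u\bot^\omega)\neq\bot$ for all $u\in\Gamma_\#^n$. By induction on $n$, the term $\mathsf{ex}\,p$ decides whether $p$ is true somewhere on $W$. Indeed, if $n=0$ then $p$ is constant. Otherwise the induction hypothesis applies to each $p\,x_i=\mathsf{ex}(\lambda v.\,p(a_i::v))$.

With $c=\mathsf{hd}(g\,\#^\omega)$, define
\[
\begin{array}{r@{\ }l}
\Loop\,g={}&\mathsf{if}\ \mathsf{ex}(\lambda v.\,\mathsf{hd}(g\,v)\neq c)\
\mathsf{then}\ \#::\Loop(\lambda v.\,g(\#::v))\\
&\mathsf{else}\ c::\Loop(\lambda v.\,\mathsf{tl}(g(c::v))).
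\end{array}
\]
If $g\in\I{\Strt\Gamma_\#\to\Strt\Gamma}$, then the argument of each recursive call is in this set too. Each unfolding therefore produces the next letter of the word $w$ built above.
\qed

\subsection{Proof of Lemma~\ref{lem:wqo}}
\label{app:wqo}

Suppose that the lemma fails. For $i<j$, consider the game in which I builds $u$, II builds $v$, and II wins if $\lambda_i(u)=\lambda_j(v)$. Player~II has no winning strategy. So there is a strictly causal $\tau_{ij}$ with $\lambda_i(\tau_{ij}v)\neq\lambda_j(v)$ for all $v$.

Let $A=\{i_0<i_1<\cdots\}\subseteq\NN$ be infinite. The first $k$ letters of $\tau_{i_0i_1}\circ\cdots\circ\tau_{i_{k-1}i_k}(v)$ do not depend on $v$. These prefixes define a word $u_A$ which depends continuously on $A$, and $u_A=\tau_{i_0i_1}(u_{A\setminus\{i_0\}})$. Thus $A\mapsto\lambda_{\min A}(u_A)$ is a finite Borel colouring of the infinite subsets of $\NN$, in which $A$ and $A\setminus\{\min A\}$ always get different colours. But by the Galvin--Prikry Theorem~\cite{gp}, every finite Borel colouring is constant on the infinite subsets of some infinite set.
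\qed

\end{document}
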